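# Rigorous Bounds and an Exact Threshold for Charge-Transfer Excitons in the Copper Oxide Plane.

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the binding of a charge-transfer exciton in the three band Hubbard model on the infinite copper oxide plane. We work to second order in the hybridisation $t$ and minimise over all states of the copper spins. Let $\tau=t^2/\Delta$, and let $V_c$ be the copper-oxygen repulsion needed for binding. For $U_d=\infty$ we prove that $2\tau\le V_c\le7.75\tau$ when $U_p=0$, and that $V_c\le6\tau$ when $U_p=\infty$. The earlier variational values were $12\tau$ and $11\tau$. When the copper-oxygen exchange $J_K$ is large compared with $\tau$, the problem can be solved. The binding energy is then given to leading order by an elliptic integral, and $V_c=2J_K+[\frac16+U_p/(\Delta+U_p)]\tau+O(\tau^2/J_K)$.

## 1) Introduction.

Raman and optical experiments on the undoped cuprates find excitations below the charge transfer edge [1,2]. One candidate is an oxygen hole bound to the copper vacancy that it leaves behind. The pair gains the repulsion $V$ by staying together. It loses kinetic energy, and the hole loses one of the two spins with which it could form a Zhang-Rice singlet [3].

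Vermeulen and Barford [4] estimated this balance to $O(t^2)$. For $U_d=\infty$ and $V\ll\Delta$ their expressions give $V_c=(12-u)\tau$, where $u=U_p/(\Delta+U_p)$. They proposed their value as an upper bound. However, their energy for the added hole is variational. It therefore overestimates the gap, which favours binding.

Later work treated the copper oxide chain [5], a two-body approximation with self-consistent Born bands [6], and truncated bases of small excitons [7,8]. References [6,7] found that the $A_{1g}$ exciton used in [4] is not the lowest. To our knowledge no threshold for the plane has been established with a controlled error. The obstacle is the spin background. The ferromagnetic one is solvable for a single hole [9], but for $U_d=\infty$ numerical work indicates that it is not the ground state [10].

In this paper we assume nothing about the background. We obtain three results for the $O(t^2)$ Hamiltonian:

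- Explicit upper bounds on $V_c$ for all $U_d>\Delta$ and all $U_p$, equation (14).
- The lower bound $V_c\ge2\tau$ for $U_p=0$, which proves that a threshold exists, equation (19).
- For large $J_K/\tau$, the binding energy and the first two terms of the exact threshold, equations (20), (21) and (28).

Section 2 derives the Hamiltonian. Section 3 treats the exciton, and section 4 the free carriers. These are combined in section 5, and section 6 discusses the results and their limits.

## 2) The Second Order Hamiltonian.

In hole notation the model is
$$H_3=\Delta\sum_jn_j+U_d\sum_in_{i\uparrow}n_{i\downarrow}+U_p\sum_jn_{j\uparrow}n_{j\downarrow}+V\sum_{i,\,j\in i}n_in_j-t\sum_{i,\,j\in i,\,\sigma}(d^\dagger_{i\sigma}p_{j\sigma}+h.c.).\tag{1}$$
Here $i\in\mathbb Z^2$ is a copper site, and $j\in i$ runs over the four oxygen sites of its plaquette. We take $0<\Delta<U_d\le\infty$ and $0\le U_p\le\infty$, and define
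$$J_K=\frac{2t^2}{\Delta}+\frac{2t^2}{U_d-\Delta},\qquad g=\frac{J_K}{\tau}\ge2,\qquad v=\frac V\tau .\tag{2}$$
The threshold is of order $\tau$, so we keep $v$ fixed as $t\to0$. The dependence of the energy denominators on $V$ is then an $O(t^4)$ effect, like superexchange, and both are omitted.

Let $c_{i\sigma}$ be $d_{i\sigma}$ with double occupancy excluded. Put $q_{i\sigma}=\sum_{j\in i}p_{j\sigma}$ and $X^\dagger=\sum q^\dagger_{i\sigma}c_{i\sigma}$. For $U_p=0$ and $U_d=\infty$ the second order term is $\tau[X^\dagger,X]$ (see also [8]), where
$$[X^\dagger,X]=\sum_{i\sigma\sigma'}q^\dagger_{i\sigma}\{c_{i\sigma},c^\dagger_{i\sigma'}\}q_{i\sigma'}-4\sum_{i\sigma}c^\dagger_{i\sigma}c_{i\sigma}-\sum_{\langle ik\rangle\sigma}(c^\dagger_{i\sigma}c_{k\sigma}+h.c.).\tag{3}$$
The anticommutator equals 1 on a vacant site. On an occupied site it acts as $1-2s_i$, where $s_i$ projects the oxygen hole and the spin at $i$ onto a singlet.

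There are two corrections. A finite $U_d$ lets the singlet pass through Cu$^{3+}$, which changes $2s_i$ to $gs_i$. A finite $U_p$ changes the denominator of a doubly occupied oxygen site. This adds $u\tau XP_2X^\dagger$, where $P_2$ projects onto such states.

Let $\psi(n,j)$ be the spin state when the vacancy is at $n$ and the hole is at $j$. We fix signs by creating the pair with $(-1)^{n_x+n_y}p^\dagger_{j\sigma}d_{n\sigma}$. Write $Q_i\psi(n)=\sum_{j\in i}\psi(n,j)$, and let $T_{n'n}$ move the spin at $n'$ to $n$. The energy of the pair above the undoped state is $\Delta+2V+\tau H$, with
$$H=K-gS^\dagger S+uZ+D-vN,\tag{4}$$
where
$$\begin{aligned}
\langle K\rangle&=\sum_{n,i}\|Q_i\psi(n)\|^2, &\langle S^\dagger S\rangle&=\sum_{n,\,i\ne n}\|s_iQ_i\psi(n)\|^2,\\
\langle N\rangle&=\sum_{n,\,j\in n}\|\psi(n,j)\|^2,&\langle D\rangle&=\sum_{\langle nn'\rangle,\,j}\|\psi(n',j)-T_{n'n}\psi(n,j)\|^2,\\
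\langle Z\rangle&=2\sum_{n,\,i\ne n,\,j\in i}\|s_i\psi(n,j)\|^2+2\langle sF\rangle .
\end{aligned}\tag{5}$$
The term $sF$ acts only when the hole is next to the vacancy. There $s$ is the singlet projector with the hole's other copper neighbour, and $F$ interchanges that neighbour with the vacancy. The operator $N$ is a projector. We have $0\le K,D\le8$ and $0\le Z\le4$.

We take $(S\psi)(n,i)$ to be the state of the remaining spins in the singlet component of $Q_i\psi(n)$. Direct multiplication gives the rule:

**(R)** Projecting a singlet with the spin at $i$ onto a singlet with the spin at $i'\ne i$ gives a factor $\frac12$ and moves the spin at $i'$ to $i$.

Any finite number of spins may be reversed from the ferromagnet, so every finite patch of every background is allowed. We denote the bottom of the spectrum of $H$ by $E(v)$.

## 3) The Energy of the Exciton.

We need two trial states. Both are translation invariant, with the vacancy as origin, and odd under rotation by $90^\circ$, as in the lowest mode of [7]. We quote one quarter of each expectation value per vacancy position. A slowly varying envelope normalises the states at arbitrarily small cost.

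In state A all spins are up. The amplitude is $a$ at $(\pm\frac12,0)$ and $b$ at $(\pm1,\pm\frac12)$, with opposite signs on the rotated sites. Then $S^\dagger S$ and $Z$ vanish, and
$$\|\psi\|^2=a^2+2b^2,\qquad\langle N\rangle=a^2,\qquad\langle K+D\rangle=4a^2+8ab+10b^2.\tag{6}$$

State B has one reversed spin. Let $f(j)$ be the amplitude for that spin to be on the hole at $j$. Let $-G_m(j)$ be the amplitude for it to be on copper site $m$, with the hole at $j$. The singlet amplitude on plaquette $i$ is then $(Q_if+Q_iG_i)/\sqrt2$. We choose:

- $f(\frac12,0)=10$ and $f(\frac32,0)=2$.
- $G_{(1,0)}=8$ at $(\frac12,0)$, $1$ on the other three sites of plaquette $(1,0)$, and $-1$ on the other three sites of plaquette $(0,0)$.
- $G_{(2,0)}(\frac32,0)=1$ and $G_{(1,\pm1)}(\frac12,\pm1)=1$.

To this we add the three rotated copies with alternating sign. Equation (5) gives
$$\begin{aligned}
\|\psi\|^2&=177,\qquad\langle N\rangle=167,\\
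\langle K\rangle&=(144+4)+(121+25+6)+2+2=304,\\
\langle S^\dagger S\rangle&=\tfrac12(23^2+3^2)=269,\\
\langle Z\rangle&=2\cdot18^2+9+9+4=670,\\
\langle D\rangle&=4\cdot177-(140+58+16+28)=466 .
\end{aligned}\tag{7}$$
The four overlaps in $\langle D\rangle$ come, in order, from $f$, from the vacancy changing places with the reversed spin, from $G_{(2,0)}$, and from $G_{(1,\pm1)}$.

The Frenkel limit $v\to\infty$ can be bounded from both sides. Since $H+vN$ is bounded, $E(v)=-v+e_1+O(1/v)$, where $e_1$ is the lowest energy of $H+vN$ compressed to $N=1$. For $U_d=\infty$ the compressed operator is
$$Q_n^\dagger Q_n+5-2s-F+2us(1+F).\tag{8}$$
The first term is non-negative and penalises the constant phase orbital. The rest has eigenvalues $4$, $6$ and $2+4u$. State A with $b=0$ has energy 4. For $u=0$, the part of state B with $N=1$ has energy $372/167$. Hence
$$2\le e_1\le2.23\quad(U_p=0),\qquad e_1=4\quad(U_p\ge\Delta).\tag{9}$$

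## 4) The Free Carriers.

### 4.1) Removed Hole.

A lone vacancy has Hamiltonian $\tau D\ge0$. A slowly varying state in a ferromagnetic region has energy arbitrarily close to zero, in agreement with Nagaoka's theorem [11]. The vacancy therefore contributes zero to the gap.

### 4.2) Added Hole.

A lone hole has energy $\Delta+2V+\tau H_p$, where $H_p=K-gS^\dagger S+uZ$ with no vacancy present. Let $-\varepsilon$ be the bottom of the spectrum of $H_p$.

Clearly $K\ge S^\dagger S$, and the Cauchy-Schwarz inequality gives $Z\ge\frac12S^\dagger S$. By (R), $SS^\dagger$ equals 4 plus four unitary hops of weight $\frac12$, so $S^\dagger S\le6$. Thus $H_p\ge-6(g-1-u/2)$.

For the opposite bound take $f=2$ everywhere and $G_m=1$ on plaquette $m$. Per site the norm is 12, and $K$, $S^\dagger S$ and $Z$ are 84, 72 and 36. Therefore
$$\varepsilon_+-1\le\varepsilon\le\varepsilon_+,\qquad\varepsilon_+=6g-6-3u.\tag{10}$$
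The choice $f=3$, $G_m=2$ has norm 34, $K=224$ and $S^\dagger S=200$. It gives
$$\varepsilon\ge(100g-112)/17\qquad(u=0).\tag{11}$$

## 5) The Binding Energy and the Critical Repulsion.

The gap is $E_{gap}=\Delta+2V-\tau\varepsilon$, so
$$E_{bin}=E_{gap}-E_{exc}=-\tau\,[E(v)+\varepsilon].\tag{12}$$
Separating the carriers shows that $E_{bin}\ge0$, and $E_{bin}$ is non-decreasing in $v$. We define $V_c=\tau v_c$ as the infimum of the values of $V$ for which $E_{bin}>0$.

For $U_d=\infty$ and large $v$, equations (9) to (12) give $E_{bin}=V-c\tau+O(\tau^2/V)$, with
$$7.17\le c\le8.23\quad(U_p=0),\qquad9-3u\le c\le10-3u\quad(U_p\ge\Delta).\tag{13}$$

### 5.1) Upper Bounds.

A trial state proves binding if $\langle H+\varepsilon_+\rangle<0$. Using state B, and state A with $b=-2a/(5+\varepsilon_+)$, we find
$$v_c\le\min\left\{\frac{793g+139u-292}{167},\ \ 4+\varepsilon_+-\frac8{5+\varepsilon_+}\right\}.\tag{14}$$
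For $U_d=\infty$ this gives $v_c<7.75$ at $U_p=0$ and $v_c\le6$ at $U_p=\infty$. Using the first entry for $u\le0.4$ and the second for $u\ge0.4$ gives $v_c<8.1$ for every $U_p$.

### 5.2) A Lower Bound.

Let $u=0$ and $\Pi_i=1-gs_i$. The exact value of $\varepsilon$ is unknown, so we compare $H$ directly with the inequality $H_p+\varepsilon\ge0$. We first show that
$$B_n\equiv\varepsilon+\sum_{i\ne n}Q_i^\dagger\Pi_iQ_i\ge0.\tag{15}$$

Fill the vacancy with an auxiliary spin, so that $H_p+\varepsilon=B_n+Q_n^\dagger Q_n\Pi_n$. Let $\Sigma=\boldsymbol\sigma\cdot\boldsymbol\sigma_n$, where $\boldsymbol\sigma$ acts on the hole. Put $y=Q_n\psi$, and let $\eta$ equal $y$ on each site of plaquette $n$ and zero elsewhere. We evaluate $H_p+\varepsilon$ in the state $\psi-\alpha\Sigma\eta$ and average over the two values of the auxiliary spin.

The averages of $\Sigma$, $\Pi_n$, $\Pi_n\Sigma$ and $\Sigma\Pi_n\Sigma$ are $0$, $1-g/4$, $3g/4$ and $3-9g/4$. Since $\Pi_i\le1$, the average of $\langle\eta|\Sigma B_n\Sigma|\eta\rangle$ is at most $12(\varepsilon+1)\|y\|^2$. Hence
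$$0\le\langle B_n\rangle+\left[1-\tfrac g4-6g\alpha+(12\varepsilon+60-36g)\alpha^2\right]\|y\|^2 .$$
For $\alpha=\frac1{10}$, equation (10) bounds the bracket by $0.88-0.49g<0$. This proves (15).

Let $\chi$ project onto the four sites of plaquette $n$. Positivity implies $B_n\ge B_n\chi(\chi B_n\chi)^{-1}\chi B_n$. Write $i(j)$ for the other copper neighbour of $j\in n$. On site $j$ the operator $\chi B_n\chi$ is $\varepsilon+\Pi_{i(j)}$, which is positive and at most $\varepsilon+1$. So
$$\langle B_n\rangle\ge\frac1{\varepsilon+1}\sum_{j\in n}\|\varepsilon\psi(n,j)+\Pi_{i(j)}Q_{i(j)}\psi(n)\|^2.\tag{16}$$

We now distribute
$$\langle H+vN+\varepsilon\rangle=\sum_n\left[\langle B_n\rangle+\|Q_n\psi(n)\|^2\right]+\langle D\rangle$$
among the copper bonds. Take a bond $nn'$ with oxygen site $j$. Identify the two spin spaces by $T_{n'n}$, and write $\Pi$ for $\Pi_{i(j)}$. Define
$$a=\psi(n,j),\qquad x=Q_{n'}\psi(n),\qquad y=Q_n\psi(n).$$
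Define $a',x',y'$ by interchanging $n$ and $n'$, and put $d=a-a'$.

Then $x=y'+d+\rho$ and $x'=y-d+\rho'$. Each of $\rho$ and $\rho'$ is a sum of three of the differences that appear in $D$ for this bond, and the six oxygen sites involved are distinct from each other and from $j$. The share of the bond is therefore at least
$$\frac{\|\varepsilon a+\Pi x\|^2+\|\varepsilon a'+\Pi x'\|^2}{\varepsilon+1}+\frac{\|y\|^2+\|y'\|^2}4+\frac{\|\rho\|^2+\|\rho'\|^2}3+\|d\|^2.\tag{17}$$

Apply the Cauchy-Schwarz inequality to $\varepsilon a+\Pi d=(\varepsilon a+\Pi x)-\Pi y'-\Pi\rho$ and to its partner, using $\|\Pi\|=g-1$. With $\Lambda=\varepsilon+1+7(g-1)^2$, expression (17) is at least
$$\frac{\|\varepsilon a+\Pi d\|^2+\|\varepsilon a'-\Pi d\|^2}\Lambda+\|d\|^2\ \ge\ \frac{\varepsilon^2}{2\Lambda}\|a+a'\|^2+\|a-a'\|^2.\tag{18}$$

The ratio $\varepsilon^2/\Lambda$ increases with $\varepsilon$. At the lower bound (11),
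$$289(\varepsilon^2-2\Lambda)=128+6108(g-2)+5954(g-2)^2>0 .$$
So (18) is at least $2(\|a\|^2+\|a'\|^2)$. Summing over bonds gives $H+\varepsilon\ge(2-v)N$, and hence
$$V_c\ge2\tau\qquad(U_p=0,\ U_d>\Delta).\tag{19}$$

### 5.3) The Binding Energy for Strong Exchange.

For large $g$ the leading part of $H$ is $H^0=-gS^\dagger S-vN$. For a lone hole this is the limit in which Zhang found an exact one band mapping [12].

We use the Birman-Schwinger principle. If $R$ is positive with bounded inverse, then $R^{-1}-S^\dagger S\ge0$ if and only if $M=SRS^\dagger\le1$.

For $H^0+\mathcal E$ with $\mathcal E>v$, we have $M=gS(\mathcal E-vN)^{-1}S^\dagger$. By (R) this is a positive diagonal term plus unitary nearest neighbour hops of weight $g/2\mathcal E$. Replacing a spin state $\phi(n,i)$ by its norm cannot lower $\langle M\rangle$, so the ferromagnet is optimal. In the coordinate $r=i-n\ne0$, the operator $1-M$ is then proportional to
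$$z-A-\mu\,\delta_{|r|,1},\qquad z=\frac{2\mathcal E}g-8,\qquad\mu=\frac{2v}{\mathcal E-v},$$
where $A$ is the adjacency matrix of the square lattice with the origin removed.

For $z>4$ let $\Gamma(r)>0$ be the Green function of the full square lattice. It satisfies $z\Gamma(0)=\kappa$ and $4\Gamma(1)=\kappa-1$, where $\kappa=\frac2\pi\mathbf K(4/z)$ and $\mathbf K$ is the complete elliptic integral with modulus $4/z$. The function $\Gamma$ is a zero mode when $\mu=\Gamma(0)/\Gamma(1)$. Being positive, it is the ground state.

At $z=4$ the constant function is a positive solution for $\mu=1$, that is, for $v=2g$. Thus the ground energy of $\tau H^0$ is $-6J_K-\mathcal B(V)$. Here $\mathcal B=0$ for $V\le2J_K$, and otherwise $\mathcal B$ is determined by
$$V=\frac{2\kappa\,(6J_K+\mathcal B)}{2\kappa+z(\kappa-1)},\qquad z=4+\frac{2\mathcal B}{J_K}.\tag{20}$$
Finally $0\le H-H^0\le16+4u$. Together with (10) this gives, for all $V$, $U_p$ and $U_d$,
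$$|E_{bin}-\mathcal B(V)|\le11\tau.\tag{21}$$

### 5.4) The Exact Threshold.

Equation (21) locates $V_c$ poorly, because $\mathcal B$ is exponentially small near threshold. We therefore expand about the threshold itself. Put $\lambda=1/g$ and $v=2g+\omega$ with $|\omega|\le2$. Let $e=6+O(\lambda)$ be a number to be fixed below. Then
$$\lambda H+e=R^{-1}-S^\dagger S,\qquad R^{-1}=6-2N+\lambda Y,\qquad Y=K+uZ+D-\omega N+\frac{e-6}\lambda .\tag{22}$$
The operator $Y$ is uniformly bounded. For small $\lambda$, $R$ is positive and its expansion about $R_0=(6-2N)^{-1}$ converges. Below, $C$ denotes constants independent of $\lambda$, $u$ and $\omega$.

*Expansion in moves.* Split each factor $Y$ in $M=SRS^\dagger$ into single hops, diagonal terms and singlet projectors. Follow the spin with which the hole was last projected, and call its site the position of the singlet. By (R), each term $\gamma$ takes a configuration $x=(n,i)$ to some $x'$. It acts on the other spins as a real weight $m_\gamma$ times a unitary relabelling $U_\gamma$. It is built from three kinds of move:

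- A *jump* of the singlet from $i$ to $i'$, which sends the spin at $i'$ to $i$.
- A *hop* of the vacancy onto a neighbouring site other than $i$.
- An *interchange* of the vacancy with a neighbouring singlet.

A term of order $k\ge1$ has at most $2k+1$ moves, and neither carrier travels further than $Ck$. For given $x$, the weights of order $k$ have absolute sum at most $(C\lambda)^k$. The reverse of each term has the same weight. Hence
$$\langle\phi|1-M|\phi\rangle=\mathcal D+\sum_xW(i-n)\|\phi(x)\|^2,\qquad\mathcal D=\tfrac12\sum_\gamma m_\gamma\|\phi(x')-U_\gamma\phi(x)\|^2,\tag{23}$$
where $W=1-\sum_{\gamma\text{ from }x}m_\gamma$. Some weights are negative, so the sign of $\mathcal D$ has to be established.

*Positivity of $\mathcal D$.* Let $\mathcal D_1$ and $\mathcal D_2$ be the sums of squared differences over nearest neighbour jumps and over vacancy hops. We combine Nagaoka's loop argument [11] with the comparison of paths [13]. Along any path, the difference between the endpoints is bounded by the sum of the differences along its steps.

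Let $P$ transpose two neighbouring spins. Of the two unit squares containing both, at least one avoids the vacancy. Bring the singlet to a corner of that square without passing through the two spins or the vacancy, and take it once round. This applies a cyclic permutation $\mathcal C$ to three spins.

The eigenvalue of $\mathcal C$ is 1 on the quartet and $e^{\pm2\pi i/3}$ on the doublets. So $\|(1-P)\xi\|\le\frac2{\sqrt3}\|(1-\mathcal C)\xi\|$ for every spin state $\xi$. Thus $\|(1-P)\phi(x)\|$ is bounded by a constant times a sum of differences along nearest neighbour jumps.

Now consider any relabelling that fixes the vacancy and acts within a distance $\ell$ of the singlet. It is a path of such jumps combined with at most $C\ell^C$ neighbouring transpositions. Its squared difference is therefore at most $C\ell^C$ times the part of $\mathcal D_1$ within a distance $C\ell$. This covers all jumps.

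An interchange can be performed in three stages. Jump the singlet to any other site $i''$ of an $\ell\times\ell$ square about the vacancy, hop the vacancy, and finish with a relabelling of the kind just treated. Averaging over $i''$ bounds the sum of squared differences over all interchanges by $C\ell^{-2}\mathcal D_2+C_\ell\mathcal D_1$.

We can now estimate $\mathcal D$ order by order.

- Order zero contributes exactly $\mathcal D_1/12$.
- At order one, the terms that move the vacancy through $D$ have positive weight. They contribute at least $\lambda\mathcal D_2/C$.
- The only other first order term that moves the vacancy comes from $sF$, and it is an interchange. The negative first order terms therefore total at most $\lambda(C\ell^{-2}\mathcal D_2+C_\ell\mathcal D_1)$ in magnitude.
- At order $k\ge2$, each elementary difference is used by only polynomially many initial configurations. These terms total at most $k^C(C\lambda)^k(\mathcal D_1+\mathcal D_2)$.

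Choosing first $\ell$ large and then $\lambda$ small, we obtain
$$\mathcal D\ge\mathcal D_1/20.\tag{24}$$

*The potential $W$.* The function $W$ is the result of applying $1-M$ to the constant ferromagnetic state $\phi=1$. It vanishes at order zero, since $4\cdot\frac16\cdot\frac32=1$ for $|r|>1$ and $3\cdot\frac16\cdot\frac32+\frac14=1$ for $|r|=1$.

Its first order sum over $r$ is $\lambda\langle\psi_0|Y|\psi_0\rangle$ per vacancy position, where $\psi_0=R_0S^\dagger1$. In units of $1/(12\sqrt2)$, the state $\psi_0$ has $f=4$ everywhere and $G_m=2$ on plaquette $m$, except that both equal 3 on the four oxygen sites next to the vacancy. Equation (5) gives the following values, in units of $1/288$.

| | Bulk value per site | Change due to the vacancy |
|---|---|---|
| $\lVert\psi_0\rVert^2$ | $32+16=48$ | $4(9-16)-16+4(9-4)=-24$ |
| $K$ | $256+80=336$ | $(144-256)+4(225-256)-80+4(102-80)=-228$ |
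| $Z$ | $144$ | $-144+144=0$ |
| $D$ | $0$ | $2(6+6+24)=72$ |
| $N$ | $0$ | $4(9+9)=72$ |

In the row for $Z$, one plaquette is lost and the term $sF$ is gained. In the row for $D$, the three contributions to each bond come from $f$, from the six undisplaced spins next to the bond, and from the displaced spin.

Equations (23) and (24) also hold for a lone hole. There $W$ is the constant
$$W_\infty=\tfrac\lambda6\left[(e-6)/\lambda+7+3u\right]+O(\lambda^2).$$
By continuity we can choose $e=6-(7+3u)\lambda+O(\lambda^2)$ so that $W_\infty=0$. Then $1-M=\mathcal D\ge0$ for the lone hole, and slowly varying ferromagnetic states make this arbitrarily small. Hence $\varepsilon=ge$ exactly. With this choice of $e$, binding occurs if and only if the form (23) takes a negative value.

For $|r|>Ck$ the order $k$ term of $W(r)$ equals that of $W_\infty$. This is because the carriers cannot meet, and $D$ annihilates a ferromagnetic amplitude that does not depend on $n$. Therefore
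$$|W(r)|\le C\lambda\,2^{-|r|},\tag{25}$$
and the table gives
$$\sum_rW(r)=\frac\lambda{288}\left[-228+72-72\omega+24(7+3u)\right]+O(\lambda^2)=\frac\lambda4\left(\frac16+u-\omega\right)+O(\lambda^2).\tag{26}$$

*Binding.* Suppose that $\sum W<0$. We use the standard argument for weak binding in two dimensions [14]. Take a ferromagnetic $\phi$ that varies slowly in $n$, equals 1 for $|r|\le L$, and falls logarithmically to zero at $|r|=L^2$. The weights decay exponentially with range, so $\mathcal D=O(1/\ln L)$. The potential term tends to $\sum W$. The form (23) is thus negative for large $L$, and the exciton is bound.

*Absence of binding.* Take any $\phi$, fix $n$, and put $h(r)=\|\phi(n,n+r)\|$. Let $d_h$ be the sum of $(h(r)-h(r'))^2$ over the bonds that avoid the origin. This is at most the corresponding part of $\mathcal D_1$.

With $h_0=h(1,0)$, a path avoiding the origin gives $|h(r)-h_0|^2\le C|r|\,d_h$. By (25),
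$$\sum Wh^2\ \ge\ h_0^2\sum W-C\lambda h_0\sqrt{d_h}-C\lambda d_h\ \ge\ h_0^2\left(\sum W-C'\lambda^2\right)-\frac{d_h}{20}.\tag{27}$$
By (24), the form (23) is non-negative whenever $\sum W\ge C'\lambda^2$.

Equation (26) now confines the critical $\omega$ to within $O(\lambda)$ of $\frac16+u$. There is thus a constant $g_0$ such that, for $g\ge g_0$ and uniformly in $U_p$,
$$\boxed{V_c=\frac{4t^2}{U_d-\Delta}+\left(\frac{25}6+\frac{U_p}{\Delta+U_p}\right)\frac{t^2}\Delta+O\!\left(\frac{\tau^2}{J_K}\right).}\tag{28}$$

## 6) Discussion and Conclusions.

For $U_d=\infty$, the case evaluated in [4], the comparison at order $t^2$ is as follows.

| Quantity | Reference [4] | Proved here |
|---|---|---|
| $V_c/\tau$, $U_p=0$ | 12 | between 2 and 7.75 |
| $V_c/\tau$, $U_p=\infty$ | 11 | at most 6 |
| $(V-E_{bin})/\tau$ at large $v$, $U_p=0$ | 12 | between 7.17 and 8.23 |
| $(V-E_{bin})/\tau$ at large $v$, $U_p=\infty$ | 11 | between 6 and 7 |

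Much of the gain comes from avoiding the constant phase orbital, which costs $4\tau$ on the plaquette of the vacancy. Equation (28) shows that, for strong exchange, the threshold is set by the copper-oxygen exchange that the vacancy removes. The motion of the vacancy contributes only $\tau$, through the row for $D$ in the table of section 5.4.

Direct oxygen-oxygen hopping is easily included in (28). Let $t_{pp}=\theta\tau$ with $\theta$ bounded, and with the sign that lowers the Zhang-Rice orbital. This adds a bounded, spin independent hop to $Y$, so the proof in section 5.4 applies with a wider range of $\omega$. The new row of the table has bulk value $-160\theta$ and change $+120\theta$. The bracket in (26) gains $120\theta-80\theta$, and $V_c$ rises by $\frac59t_{pp}$.

The results have three limits.

- The threshold at $U_d=\infty$ is bounded but not determined, and our explicit lower bound requires $U_p=0$. Extrapolating (28) to $U_d=\infty$ and $U_p=0$ gives $25\tau/6$, which lies inside the proved interval. We have not computed $g_0$, and the low spin state reported in [10] suggests that the expansion does not extend so far.
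- All statements concern the $O(t^2)$ Hamiltonian (4). They do not decide whether superexchange produces a binding energy of higher order in $t$ below $V_c$.
- In the cuprates $t/\Delta$ is about $\frac13$, and superexchange narrows the bands of the free carriers. Calculations that include this narrowing [6] address a different regime, and we have made no fit to experiment.

Within the second order theory, the exciton threshold is now bounded without any assumption about the magnetic state, and it is known exactly to two orders when the copper-oxygen exchange is strong.
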